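\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarkx}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}

\title[A Short Proof of Mixed Radial Volume Comparison]
{A Short Proof of Mixed Radial Volume Comparison under Spectral Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a complete manifold $(M^n,g)$ carrying a positive function $u$ with
\[
 \Ric_g-\alpha\frac{\Delta_g u}{u}g\ge(n-1)\kappa g.
\]
We give short proofs of the theorems of Hong and Wang on model comparison
and polynomial volume growth for mixed radial balls, and on the optimal
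diameter bound, with the same parameter ranges, sharp constants and
exponents. The main step bounds the radial volume density by a beta density
along an entire ray, by completing one square. It also strengthens
polynomial growth to a relative volume comparison whose constant is
independent of the manifold, the base point and $u$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a connected complete Riemannian manifold, $n\ge3$,
and $u>0$ is a smooth function satisfying
\begin{equation}\label{eq:spectral}
 \Ric_g-\alpha\frac{\Delta_g u}{u}g\ge(n-1)\kappa g
\end{equation}
with constants $\alpha>0$ and $\kappa\ge0$.
Shen and Ye~\cite{SY} bounded the diameter under this condition by using
geodesics of the conformal metric $h:=u^{2\alpha}g$.
Antonelli and Xu~\cite{AX} obtained a sharp bound for the total volume from
a weighted isoperimetric profile, and Ruviaro~\cite{Ru} used that profile to
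prove diameter rigidity in dimension three.
Geodesics of $h$ also lead to Laplacian comparison and splitting
theorems~\cite{HWends,SWZ}.
Hong and Wang~\cite{HW} recently proved local volume estimates on domains
swept out by these geodesics. Our purpose is to simplify their proofs.

We recall their domains. Given $o\in M$ and a vector $\theta$ in the
$g$-unit sphere $\mathbb S_oM$, let $\gamma_\theta(s)$ be the $h$-geodesic
leaving $o$ in the direction $\theta$, where $s$ is $g$-arclength.
The metric $h$ may be incomplete. Let $c(\theta)$ be the supremum of all $s$
such that $\gamma_\theta$ exists and is $h$-minimizing on $[0,s]$.
For $p\in\R$, the \emph{mixed radial ball} of radius $R$ is
\[
 \Omega_R^{\alpha,p}(o):=\Bigl\{\gamma_\theta(s):\
 \theta\in\mathbb S_oM,\ \ 0\le s<c(\theta),\ \
 \int_0^s u^p\circ\gamma_\theta<R\Bigr\},
\]
and $\Omega_R^\alpha(o):=\Omega_R^{\alpha,0}(o)$.
Let $s_\kappa(t)=\sin(\sqrt\kappa\,t)/\sqrt\kappa$, with $s_0(t)=t$, and put
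\[
 \eta:=\frac{n-3}{n-1}\alpha,\qquad
 V_\kappa^n(R):=|\mathbb S^{n-1}|
 \int_0^{\min\{R,\pi/\sqrt\kappa\}}s_\kappa^{n-1}(t)\,dt,
\]
where $\pi/\sqrt\kappa=\infty$ if $\kappa=0$.

\subsection{Main results}

We prove all three main theorems of~\cite{HW}. The first is a comparison
with the space form.

\begin{theorem}[{\cite[Theorem~1.1]{HW}}]\label{thm:model}
Let $0<\alpha\le(n-1)/(n-2)$ and $R>0$. The number
$m_R:=\inf_{\Omega_R^\alpha(o)}u$ is positive, and
\begin{equation}\label{eq:model}
 \int_{\Omega_R^\alpha(o)}
 \Bigl(\frac u{u(o)}\Bigr)^{2\alpha/(n-1)}dV_g
 \le\Bigl(\frac{u(o)}{m_R}\Bigr)^{n\eta}V_\kappa^n(R).
\end{equation}
In particular,
$\operatorname{Vol}_g(\Omega_R^\alpha(o))\le V_\kappa^n(R)$ when
$u(o)=\min_Mu$.
\end{theorem}

The second involves no bound on $u$. As in~\cite{HW}, a triple
$(\alpha,p,\sigma)$ with $0<\alpha<(n-1)/(n-2)$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
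\begin{aligned}
 \bigl((n-1)p+(n-3)\alpha\bigr)^2&<4\alpha\bigl((n-1)-(n-2)\alpha\bigr),\\
 \bigl((n-1)\sigma-2\alpha\bigr)^2&<4n\alpha\bigl((n-1)-(n-2)\alpha\bigr).
\end{aligned}
\end{equation}
Introduce the constants
\[
 C_\alpha:=\frac1\alpha-\frac{n-2}{n-1},\qquad
 b:=\frac p\alpha+\frac{n-3}{n-1},\qquad
 \delta:=\frac{\sigma-p-\alpha}\alpha,
\]
and the quadratic forms
\begin{equation}\label{eq:forms}
 P(X,Y):=\frac{X^2}{n-1}+bXY+C_\alpha Y^2,\qquad
 S:=P+X(X+\delta Y).
\end{equation}
After division by $(n-1)^2\alpha^2$, the inequalities \eqref{eq:admissible}
read $b^2<4C_\alpha/(n-1)$ and $(b+\delta)^2<4nC_\alpha/(n-1)$.
So admissibility means that $P$ and $S$ are positive definite. We then set
\[
 K=K(\alpha,p,\sigma):=\max_{\R^2\setminus\{0\}}S/P.
\]
This is the exponent of~\cite{HW}; see \eqref{eq:K}.

\begin{theorem}\label{thm:polynomial}
Let $(\alpha,p,\sigma)$ be admissible. Then
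$\mathcal V(R):=\int_{\Omega_R^{\alpha,p}(o)}u^\sigma\,dV_g$ satisfies
\begin{equation}\label{eq:relative}
 \mathcal V(R)\le A\,(R/R_0)^K\,\mathcal V(R_0)\qquad(0<R_0\le R)
\end{equation}
with an explicit constant $A=A(n,\alpha,p,\sigma)$.
Consequently there is a constant $C$, independent of $R$, such that
\begin{equation}\label{eq:polynomial}
 \mathcal V(R)\le C(1+R^K)\qquad(R>0).
\end{equation}
\end{theorem}

Estimate \eqref{eq:polynomial} is \cite[Theorem~1.2]{HW}. The relative form
\eqref{eq:relative} is not stated there.
The third theorem is the diameter bound of Shen and Ye, together with its
optimality, which is due to Hong and Wang.

\begin{theorem}[{\cite{SY}, \cite[Theorem~1.3]{HW}}]\label{thm:diameter}
Let $\kappa>0$ and $0<\alpha<4/(n-1)$. Then $h$ is complete and
\[
 \operatorname{diam}_g(M)\le D:=2\pi
 \sqrt{\frac{(n-1)-(n-2)\alpha}{(n-1)\bigl(4-(n-1)\alpha\bigr)\kappa}}.
\]
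No smaller constant is valid for all smooth closed examples.
\end{theorem}

\subsection{Applications}

Hong and Wang use their comparison to recover the theorem of
Antonelli--Xu and the stable Bernstein theorem in $\R^4$, first proved by
Chodosh and Li~\cite{CL}. We refer to \cite[Sections~5 and~6]{HW} for these
deductions.
If $h$ is complete and $(\alpha,\alpha,n\alpha)$ is admissible, then for
this triple $\mathcal V(R)=\operatorname{Vol}_h(B_R^h(o))$, and
\eqref{eq:relative} shows in addition that $(M,h)$ is volume doubling.
This covers the values $n=3$, $\alpha=2/3$, $K=2+\sqrt2$ of the Bernstein
application.

\subsection{The method and earlier work}

The main simplification concerns Theorem~\ref{thm:polynomial}.
Along a ray of parameter length $L$, Hong and Wang correct the logarithm of
the volume density by a multiple of $tx$. Here $t$ is the radial parameter
and $x$ is a normalized weighted mean curvature.
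This correction has no uniform lower bound near the end of the ray.
They therefore start from expansions at the pole, stop at a crossing time,
and treat the remaining tail with a second differential inequality.
We replace $tx$ by
\[
 \frac{t(L-t)}L\,x,
\]
which always lies in $[-1,1]$. One computation then bounds the density by a
multiple of $t^{K-1}(L-t)^{k-1}$, where $k=\min S/P$, and this is integrable
because $k>0$. The pole expansions, the crossing time and the tail estimate
are no longer needed.

The other proofs are streamlined forms of those in~\cite{HW}.
We derive the Riccati inequality from Bochner's formula for $g$, as one does
classically for constant $u$, so the curvature of $h$ never appears.
Changing the parameter first reduces Theorem~\ref{thm:model} to one Sturm
comparison with constant coefficients, with no auxiliary model equation.
For Theorem~\ref{thm:diameter} we need neither a limiting ray nor a lemma on
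smoothing glued metrics.

The weighted Jacobian, its Riccati inequality, the changes of variable, the
idea of a correction term, and the singular profile in
Section~\ref{sec:optimal} all come from~\cite{HW}, although we assume no
result of that paper.
The weights $u^\alpha$ and $u^{2\alpha/(n-1)}$ appear earlier in~\cite{AX}.
Reparametrizing geodesics by a power of the weight is a familiar device in
Bakry--\'Emery geometry~\cite{WY,LMO}.

The Riccati inequality occupies Section~\ref{sec:riccati}.
Theorems~\ref{thm:model} and~\ref{thm:diameter} are proved in
Section~\ref{sec:model}, and Theorem~\ref{thm:polynomial} in
Section~\ref{sec:polynomial}. These last two sections are independent of
each other.

\section{Weighted radial Jacobians and Bochner's formula}\label{sec:riccati}

All norms and differential operators refer to $g$.
A minimizing geodesic has no interior conjugate point and is the only
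minimizer from its origin to any interior point. Neither fact requires
completeness. Hence $(s,\theta)\mapsto\gamma_\theta(s)$ is injective and
nonsingular on the Borel set $\{0<s<c(\theta)\}$. There we write
\[
 dV_g=J\,ds\,d\theta,\qquad j:=u^\alpha J.
\]
As usual, $J/s^{n-1}\to1$ when $s\to0$.
Given $p\in\R$, we use on each ray the parameter
$t:=\int_0^su^p\circ\gamma_\theta$.
A prime denotes $d/ds$ and a dot denotes $d/dt$.

\begin{proposition}\label{prop:riccati}
For $0<s<c(\theta)$, the functions $X:=\frac d{dt}\log j$ and
$Y:=\alpha\frac d{dt}\log u$ satisfy
\begin{equation}\label{eq:riccati}
 \dot X+P(X,Y)+(n-1)\kappa u^{-2p}\le0.
\end{equation}
\end{proposition}

\begin{proof}
Put $\phi:=\alpha\log u$, $m:=(\log j)'$ and $T:=\partial_s$.
Near the given point, let $r$ be the radial coordinate of $h$-polar
coordinates. The Gauss lemma gives $\nabla r=e^\phi T$.
Since $\operatorname{div}T=J'/J$ and $|\nabla r|=e^\phi$,
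\[
 \Delta r=e^\phi m,\qquad \nabla^2r(T,\cdot)=e^\phi d\phi.
\]
Thus $e^{-\phi}\nabla^2r$ has $d\phi$ as its row and its column in the
direction $T$, and has trace $m-\phi'$ on $T^\perp$. It follows that
\[
 e^{-2\phi}|\nabla^2r|^2
 \ge2|\nabla\phi|^2-\phi'^2+\frac{(m-\phi')^2}{n-1}.
\]
Bochner's formula for $r$, divided by $e^{2\phi}$, is
\[
 \Delta\phi+2|\nabla\phi|^2
 =e^{-2\phi}|\nabla^2r|^2+m'+m\phi'+\Ric(T,T).
\]
By \eqref{eq:spectral},
$\Delta\phi=\alpha\Delta u/u-|\nabla\phi|^2/\alpha
\le\Ric(T,T)-(n-1)\kappa-\phi'^2/\alpha$.
These three relations give
\[
 m'+\frac{m^2}{n-1}+\frac{n-3}{n-1}m\phi'+C_\alpha\phi'^2+(n-1)\kappa\le0.
\]
Now substitute $m=u^pX$, $\phi'=u^pY$ and
$m'=u^{2p}\bigl(\dot X+\frac p\alpha XY\bigr)$.
\end{proof}

When $C_\alpha>0$, we can write
\begin{equation}\label{eq:square}
 P=qX^2+C_\alpha W^2,\qquad
 q:=\frac1{n-1}-\frac{b^2}{4C_\alpha},\qquad
 W:=Y+\frac b{2C_\alpha}X.
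\end{equation}
We also recall Sturm's comparison, in a form that needs no initial
condition.

\begin{lemma}\label{lem:sturm}
If $\lambda\ge0$ and $\dot x+x^2+\lambda\le0$ on $(0,L)$, then
$L\le\pi/\sqrt\lambda$ and $x\le\dot s_\lambda/s_\lambda$ on $(0,L)$.
\end{lemma}

\begin{proof}
The positive function $F:=\exp\int x$ satisfies $\ddot F+\lambda F\le0$.
For $0<\varepsilon<L$, let $y(t):=s_\lambda(t-\varepsilon)$.
Then $\dot Fy-F\dot y$ is negative at $\varepsilon$ and nonincreasing until
the next zero of $y$, where it would be positive.
So $y>0$ and $x<\dot y/y$ on $(\varepsilon,L)$. Let $\varepsilon\to0$.
\end{proof}

\section{Comparison for \texorpdfstring{$g$}{g}-arclength radial balls}
\label{sec:model}

\subsection{Comparison with the space form}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The set $\Omega_R^\alpha(o)$ is $g$-bounded, so $m_R>0$.
The statement is unchanged when $u$ is multiplied by a positive constant,
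so assume $m_R=1$.

Use the parameter $t$ with $p=-\eta$, for which $b=0$.
On $0<s<\min\{R,c(\theta)\}$ we have $u\ge1$, so $t$ ranges over an interval
$(0,L)$ with $L\le R$.
Since $C_\alpha\ge0$, \eqref{eq:riccati} shows that $x:=X/(n-1)$ satisfies
$\dot x+x^2+\kappa\le0$.
By Lemma~\ref{lem:sturm}, $L\le\pi/\sqrt\kappa$ and $j/s_\kappa^{n-1}(t)$ is
nonincreasing. Its limit at $t=0$ is $u(o)^{\alpha+(n-1)\eta}$. Therefore
\[
 \int_0^{\min\{R,c(\theta)\}}u^{\alpha-\eta}J\,ds
 =\int_0^Lj\,dt
 \le u(o)^{\alpha+(n-1)\eta}\,\frac{V_\kappa^n(R)}{|\mathbb S^{n-1}|}.
\]
Integrate in $\theta$ and divide by $u(o)^{\alpha-\eta}$.
As $\alpha-\eta=2\alpha/(n-1)$, the result is \eqref{eq:model}.
If $u(o)=\min_Mu$, then $m_R=u(o)$ and the integrand in \eqref{eq:model} is
at least one.
\end{proof}

\subsection{The diameter bound}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Take $p=0$, so that $t=s$. Since $\alpha<4/(n-1)\le(n-1)/(n-2)$, we have
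$C_\alpha>0$ and
\begin{equation}\label{eq:q0}
 q=\frac{4-(n-1)\alpha}{4\bigl((n-1)-(n-2)\alpha\bigr)}>0.
\end{equation}
By \eqref{eq:riccati} and \eqref{eq:square}, Lemma~\ref{lem:sturm} applies
to $x=qX$ with $\lambda=(n-1)q\kappa$. It gives
$c(\theta)\le\pi/\sqrt\lambda=D$ for all $o$ and $\theta$.

We finish with a standard argument (compare \cite[Section~2.2]{Jin}).
Suppose that $R>0$ and that $\Sigma:=\{d_g(o,\cdot)=R\}$ is nonempty.
A curve from $o$, stopped when it first meets $\Sigma$, lies in the compact
ball $\overline B_R^g(o)$. By the Arzel\`a--Ascoli theorem, there is thus an
$h$-shortest curve from $o$ to $\Sigma$.
It is a minimizing $h$-geodesic of $g$-length at least $R$, so $R\le D$.
Hence $\operatorname{diam}_g(M)\le D$. In particular $M$ is compact and $h$
is complete. Optimality is the content of the next proposition.
\end{proof}

\subsection{Sharpness of the diameter bound}\label{sec:optimal}

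\begin{proposition}
For $\kappa>0$ and $0<\alpha<4/(n-1)$, there are smooth rotationally
symmetric pairs $(g,u)$ on $\mathbb S^n$ that satisfy \eqref{eq:spectral}
and have diameter arbitrarily close to $D$.
\end{proposition}

\begin{proof}
For $n=3$, take a round sphere and $u=1$.
Let $n>3$, and scale so that $(n-1)\kappa=1/q$, with $q$ as in
\eqref{eq:q0}. Then $D=\pi$. Put
\[
 \nu:=\frac{2(n-3)}{4-(n-1)\alpha},\qquad
 \mu:=1+\frac{\alpha\nu}2>1,\qquad f_0:=\cos^\mu s.
\]
Fix $0<\ell<\pi/2$ and a smooth concave function $\chi$ on $[0,\infty)$ with
$\chi(\tau)=\tau$ near $0$ and $\chi=1$ on $[2,\infty)$.
For small $\varepsilon>0$ and $|s|<\ell$, define
\[
 g:=ds^2+f^2g_{\mathbb S^{n-1}},\qquad u:=\cos^{-\nu}s,\qquad
 f:=\varepsilon f_0\,\chi\Bigl(\frac w\varepsilon\Bigr),\qquad
 w:=\frac{\ell-|s|}{f_0}.
\]
We have $f=\varepsilon f_0$ for $|s|\le\ell-2\varepsilon$, and $f=\ell-|s|$
near $\pm\ell$. So $g$ is a smooth metric on $\mathbb S^n$, flat near the
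poles, with diameter at least $2\ell$.
Away from the poles, the radial and tangential eigenvalues of
$\Ric-\alpha(\Delta u/u)g$ are $\mathcal R$ and
$(\mathcal R+(n-2)\mathcal Q)/(n-1)$, where
\[
 \mathcal R:=-(n-1)\frac{f''}f-\alpha\frac{\Delta u}u,\qquad
 \mathcal Q:=(n-1)\frac{1-f'^2}{f^2}-\alpha\frac{\Delta u}u,
\]
and $\Delta u=u''+(n-1)f'u'/f$.
We show that $\mathcal R,\mathcal Q\ge1/q$. By symmetry, let $0\le s<\ell$.

With $f_0$ in place of $f$, the value of $\mathcal R$ would be
\[
 (n-1)\mu-\alpha\nu
 +\frac{\alpha\nu}4\Bigl(2(n-3)-\bigl(4-(n-1)\alpha\bigr)\nu\Bigr)\tan^2s
 =\frac1q.
\]
Write $v:=f/f_0$ and $\mathcal Lv:=v''-2v'\tan s$.
Since $2\mu-\alpha\nu=2$, we obtain
\[
 \mathcal R=\frac1q-(n-1)\frac{\mathcal Lv}v,\qquad
 \mathcal Lv=\chi'\,\mathcal Lw+\frac{\chi''w'^2}\varepsilon,
\]
where $\chi$ and its derivatives are evaluated at $\tau=w/\varepsilon$.
Now $\mathcal Lw(\ell)=-2(\mu-1)\tan\ell/f_0(\ell)<0$, and $\chi'=0$ unless
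$s>\ell-2\varepsilon$. Hence $\mathcal Lv\le0$ and $\mathcal R\ge1/q$ for
small $\varepsilon$.

Next, $f'=-\chi'+\varepsilon f_0'(\chi-\tau\chi')$, where $-\mu\le f_0'\le0$
and $0\le\chi-\tau\chi'\le2(1-\chi')$.
So $-1\le f'\le0$ once $2\varepsilon\mu\le1$. As $f\le\varepsilon\le1$,
\[
 \mathcal Q\ge\frac{n-1}\varepsilon
 \bigl(1-|f'|+\alpha\nu|f'|\tan s\bigr)-\alpha\max_{[0,\ell]}\frac{u''}u.
\]
The bracket is at least $1/2$ on $[0,\ell/2]$, where $f=\varepsilon f_0$,
and at least $\min\{1,\alpha\nu\tan(\ell/2)\}$ on $[\ell/2,\ell)$.
Thus $\mathcal Q\ge1/q$ for small $\varepsilon$, which we now fix.

It remains to round off $u$ in the flat ball about each pole.
There $u=U(r)$, where $r=\ell-|s|$ and $U$ is smooth with $U'(0)<0$.
For small $\zeta>0$, replace $U(r)$ by $U(\varrho(r))$, where
$\varrho'=\chi(r/\zeta)$ and $\varrho=r$ for $r\ge2\zeta$.
This is smooth because $\varrho=\varrho(0)+r^2/(2\zeta)$ near $0$.
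For $0<r\le2\zeta$ we have $0\le\varrho\le2\zeta$, $\varrho''\ge0$ and
$\varrho'/r\ge1/(2\zeta)$. Therefore
\[
 \Delta\bigl(U(\varrho)\bigr)
 =U''(\varrho)\varrho'^2
 +U'(\varrho)\bigl(\varrho''+(n-1)\varrho'/r\bigr)\longrightarrow-\infty
\]
uniformly on this ball as $\zeta\to0$.
So \eqref{eq:spectral} holds everywhere for small $\zeta$.
Finally, let $\ell\to\pi/2$.
\end{proof}

\section{Polynomial growth from a beta density}\label{sec:polynomial}

All the analysis is contained in a lemma about functions of one variable.

\begin{lemma}\label{lem:beta}
Let $a=(a_1,a_2)\in\R^2\setminus\{0\}$, and put
\begin{equation}\label{eq:Kk}
 K:=1+\frac{a_1+|a|}2,\qquad k:=1+\frac{a_1-|a|}2.
\end{equation}
Suppose that $z=(x,y)$ and $\mathcal J>0$ are smooth on a bounded interval
$(0,L)$, with
\[
 \dot x\le-|z|^2,\qquad \frac d{dt}\log\mathcal J=\langle a,z\rangle.
\]
Then, for $0<t_0\le t<L$,
\begin{equation}\label{eq:beta}
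 \mathcal J(t)\le e^{2|a|}\mathcal J(t_0)
 \Bigl(\frac t{t_0}\Bigr)^{K-1}\Bigl(\frac{L-t}{L-t_0}\Bigr)^{k-1}.
\end{equation}
If $k>0$, then for $0<R_0<L$,
\begin{equation}\label{eq:ray}
 \int_{R_0}^L\mathcal J\,dt
 \le\frac Kk\,e^{2|a|}\Bigl(\frac L{R_0}\Bigr)^K\int_0^{R_0}\mathcal J\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi:=t(L-t)/L$, so that
\[
 |\dot\psi|\le1,\qquad
 \frac1\psi=\frac1t+\frac1{L-t},\qquad
 \frac{\dot\psi}\psi=\frac1t-\frac1{L-t}.
\]
Lemma~\ref{lem:sturm} with $\lambda=0$, applied to $x(t)$ and to $-x(L-t)$,
gives $-1/(L-t)\le x\le1/t$. Hence $|\psi x|\le1$.
With $e_1=(1,0)$, completing the square in $z$ yields
\begin{align*}
 \frac d{dt}\bigl(\log\mathcal J+|a|\psi x\bigr)
 &\le\bigl\langle a+|a|\dot\psi e_1,z\bigr\rangle-|a|\psi|z|^2
 \le\frac{\bigl|a+|a|\dot\psi e_1\bigr|^2}{4|a|\psi}\\
 &\le\frac{|a|+a_1\dot\psi}{2\psi}
 =\frac{K-1}t-\frac{k-1}{L-t}.
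\end{align*}
Integration from $t_0$ to $t$ proves \eqref{eq:beta}.

Since $K\ge1$, we may replace $t^{K-1}$ by $L^{K-1}$ in \eqref{eq:beta}.
For $k>0$ and $t_0<R_0$, integrating over $t\in(t_0,L)$ then gives
\[
 t_0^{K-1}\int_{R_0}^L\mathcal J\,dt\le\frac{e^{2|a|}}k\,L^K\mathcal J(t_0).
\]
Integrate this over $t_0\in(0,R_0)$ to obtain \eqref{eq:ray}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
As $P$ is positive definite, $q$ and $C_\alpha$ in \eqref{eq:square} are
positive. Set $\beta:=1-\delta b/(2C_\alpha)$ and
\[
 z=(x,y):=\bigl(qX,\sqrt{qC_\alpha}\,W\bigr),\qquad
 a:=\Bigl(\frac\beta q,\frac\delta{\sqrt{qC_\alpha}}\Bigr).
\]
In these coordinates,
\[
 qP=|z|^2,\qquad X+\delta Y=\langle a,z\rangle,\qquad
 qS=|z|^2+x\langle a,z\rangle.
\]
In particular $a\ne0$. The quadratic form $x\langle a,z\rangle$ has
eigenvalues $(a_1\pm|a|)/2$. So the numbers \eqref{eq:Kk} are
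$k=\min S/P>0$ and
\begin{equation}\label{eq:K}
 K=\max\frac SP=1+\frac{\beta+\sqrt{\beta^2+q\delta^2/C_\alpha}}{2q},
\end{equation}
which is the formula that defines $K$ in~\cite{HW}.

Along a ray, $u^\sigma J\,ds=\mathcal J\,dt$ with
$\mathcal J:=u^{\alpha\delta}j$. Thus
\[
 \mathcal V(R)=\int_{\mathbb S_oM}\int_0^{\min\{R,L_\theta\}}
 \mathcal J\,dt\,d\theta,\qquad
 L_\theta:=\int_0^{c(\theta)}u^p\circ\gamma_\theta\in(0,\infty].
\]
We have $\frac d{dt}\log\mathcal J=X+\delta Y=\langle a,z\rangle$, and
$\dot x\le-|z|^2$ by \eqref{eq:riccati}.
Let $R_0<R$. Rays with $L_\theta\le R_0$ contribute equally to
$\mathcal V(R)$ and $\mathcal V(R_0)$. On every other ray, apply
\eqref{eq:ray} with $L=\min\{R,L_\theta\}$.
Integration in $\theta$ gives \eqref{eq:relative} with
$A=1+e^{2|a|}K/k$.

Finally, take $R_0:=\min_{\overline B_1^g(o)}u^p$. On any ray, $s\ge1$
implies $t\ge R_0$. Hence $\Omega_{R_0}^{\alpha,p}(o)\subset B_1^g(o)$ and
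$\mathcal V(R_0)<\infty$. Since $\mathcal V$ is nondecreasing,
\eqref{eq:polynomial} follows from \eqref{eq:relative}.
\end{proof}

\begin{remarkx}
The lower bound for $K$ in~\cite{HW} can be read off from \eqref{eq:forms}:
$K\ge S(1,0)/P(1,0)=n$. Equality means that
\[
 nP-S=\bigl((n-1)b-\delta\bigr)XY+(n-1)C_\alpha Y^2
\]
is nonnegative. This happens exactly when $\delta=(n-1)b$, that is, when
$\sigma=np+(n-2)\alpha$.
\end{remarkx}

\end{document}
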